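\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\qq}{{\bf Q}}
\newcommand{\oo}{{\cal O}}
\newcommand{\ii}{{\cal I}}
\newcommand{\jj}{{\cal J}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\base}{{\rm BS}}
\newcommand{\vol}{{\rm vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\setcounter{section}{-1}
\title{A short proof that base loci are numerically determined}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over an algebraically
closed field of characteristic zero. As one subtracts larger and larger
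multiples of an ample divisor from a big divisor, the stable base locus
acquires new components. Nakamaye \cite{N2} discovered that a numerical
invariant detects this: just before a component appears, the moving Seshadri
constant at its general point tends to zero. This note gives a short proof of
his theorem.

\medskip

Two definitions from \cite{N2} are needed for the statement.

\begin{definition}\label{moving}
The stable base locus $\base(L)$ of a $\qq$--divisor $L$ is the intersection
of the base loci of the series $|pL|$ with $p>0$ and $pL$ integral. Let $L$ be
big and $x\notin\base(L)$. For $p$ sufficiently divisible, let $M_p$ be the
moving part of $|pL|$ on a resolution $X_p\to X$ of its base ideal which is an
isomorphism near $x$. The moving Seshadri constant of $L$ at $x$ is
$$
\epsilon_m(x,L)=\lim_{p\to\infty}\frac{\epsilon(x,M_p)}{p},
$$
where $\epsilon$ is the usual Seshadri constant. For $x\in\base(L)$ we put
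$\epsilon_m(x,L)=0$.
\end{definition}

\begin{definition}
Let $E$ be a big $\qq$--divisor and $A$ an ample divisor. A real number
$\alpha>0$ is a jumping number for $E$ and $A$ if
$\base(E-aA)\neq\base(E-a'A)$ for all rational numbers $a<\alpha<a'$.
\end{definition}

The number $\alpha$ may be irrational. In the following statement, and
throughout, $\beta$ runs over those real numbers for which the divisor in
question has rational coefficients.

\begin{theorem}\label{main}
Let $\alpha$ be a jumping number for $E$ and $A$, and put $D=E-\alpha A$. Let
$Y$ be an irreducible component of $\base(D-\beta A)$ for all small $\beta>0$,
and assume that $Y\not\subset\base(D+\beta A)$ for all $\beta>0$. Then
$$
\lim_{\beta\to0^+}\ \sup_{x\in Y}\ \epsilon_m(x,D+\beta A)=0.
$$
\end{theorem}

Theorem 0.8 of \cite{N2} is this statement for a general point of $Y$. It
extends the description in \cite{N1} of the base loci near a big and nef
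divisor. The other proof known to us is that of Ein, Lazarsfeld, Musta\c t\u a,
Nakamaye and Popa, who show that moving Seshadri constants are continuous on the
whole N\'eron--Severi space \cite[Theorem 6.2]{ELMNP}. They deduce this from a
theorem on restricted volumes. As summarized in the introductions of
\cite{ELMNP} and \cite{BCL}, their argument combines generalized Fujita
approximation, separation of jets at general points of $Y$, and asymptotic
Hilbert--Samuel and Arnold multiplicities. Boucksom, Cacciola and Lopez
\cite{BCL} found an elementary proof that the restricted volume of a line bundle
vanishes on the components of its augmented base locus, but they point out that
they do not recover the statement about limits. There are other treatments of
the nef case \cite{CMM,Bi} and of the case where $Y$ is a divisor \cite{BFJ}.
The description of moving Seshadri constants by Newton--Okounkov bodies in
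\cite{KL} relies on \cite{ELMNP}.

The proof below uses Serre vanishing, Hilbert polynomials, and Lech's
inequality between multiplicity and colength. It needs no multiplier ideals,
Fujita approximation, separation of jets or theory of restricted volumes, and
it does not distinguish between rational and irrational $\alpha$.

The overall plan is Nakamaye's. Differentiation of sections, as in \cite{ELN},
bounds the base scheme of $D-\beta A$ along $Y$ from below, and one contradicts
a lower bound by lifting a section from a thickening of $Y$. Multiplicities
already play a role in \cite{ELMNP}. The argument becomes short for two reasons.
First, we start from a linear series beyond the jump whose base ideal $\ii$ has
almost the least possible normalized multiplicity along $Y$. Any improvement by
a fixed small proportion $1/r$ is then a contradiction. Second, such an
improvement comes from the elementary inclusion
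\begin{equation}\label{idea}
\jj^{r+1}\ii^{j-1}\cap\ii^{2r}\ \subset\ \overline{\jj^{r}\ii^{j}},
\qquad 1\le j\le r,
\end{equation}
applied to powers of $\ii$ and of a base ideal $\jj$ from before the jump. The
ideal $\ii^{2r}$ does not depend on $j$. Consequently one system of linear
equations serves all $r$ values of $j$, and a single dimension count finishes
the proof.

\medskip

In \S1 we state four lemmas, deduce Theorem \ref{main}, and then prove the
lemmas. In \S2 we note what the same argument gives for restricted volumes.

\medskip
\noindent{\em Notation and Conventions}
\begin{itemize}
\item Divisors are integral unless they are written in terms of $D$ or $E$.
The base ideal of $|L|$ is $\fb(L)$. The subscheme defined by an ideal sheaf
$\fa$ is $Z(\fa)$, and $\fa(L)=\fa\otimes\oo_X(L)$. A section of a line bundle
{\em lies in} an ideal if it does so in local trivializations.

\item The integral closure of $\fa$ is $\overline{\fa}$. On an affine open
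set it consists of the functions $f$ with $w(f)\ge w(\fa)$ for every valuation
$w$ that is non--negative on the coordinate ring \cite[\S6.8]{HS}.

\item Let $(R,\fm)$ be a regular local ring of dimension $c\ge1$, and let
$\ell$ denote length. The multiplicity of an $\fm$--primary ideal $\fa$ is
defined by $\ell(R/\fa^t)=e(\fa)t^c/c!+o(t^c)$. We use that
$e(\overline{\fa})=e(\fa)$ \cite[\S11.2]{HS}, and Lech's inequality
$e(\fa)\le c!\,\ell(R/\fa)$ \cite{Le}.

\item We use Serre vanishing in the following form. Let $A$ be very ample, and
let $\fa\ne0$ be an ideal sheaf with $\fa(N-A)$ globally generated. Let
$\pi:X'\to X$ be the blow--up of $\fa$, with $\fa\oo_{X'}=\oo_{X'}(-F)$. Then
$\pi^*N-F$ is ample, because it is the restriction of $\oo(1,1)$ under an
embedding $X'\subset X\times{\bf P}^s$. For $m\gg0$ the sheaf $\fa^m(mN)$ has
the same cohomology as $m(\pi^*N-F)$ \cite[Lemma 5.4.24]{La}, so its higher
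cohomology vanishes. Normalizing $X'$ gives the same vanishing for
$\overline{\fa^m}(mN)$.
\end{itemize}

\section{Seshadri Constants at a Jump}

Replacing $A$ by a multiple rescales $\alpha$ and $\beta$ and leaves $D$
unchanged. We may therefore assume that $A$ is very ample, $A-D$ is ample,
$T_X(A)$ is globally generated, and $H^1(X,A)=0$. Adding an ample divisor can
only shrink a stable base locus, so
\begin{equation}\label{inbase}
Y\subset\base(D-\beta A)\quad\mbox{for every }\beta>0.
\end{equation}
Put $k=\dim Y$, $c=d-k$ and $\deg Y=A^k\cdot Y$. Let $(R,\fm)$ be the local
ring of $X$ at the generic point of $Y$. If $Y$ is a component of $Z(\fa)$ and
$c\ge1$, we write $e(\fa)$ for $e(\fa R)$.

Assume that Theorem \ref{main} fails. Then there is a $\delta>0$ such that
\begin{equation}\label{contra}
\sup_{x\in Y}\epsilon_m(x,D+\beta A)>\delta
\quad\mbox{for arbitrarily small }\beta>0.
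\end{equation}
Four lemmas will lead to a contradiction.

\begin{lemma}\label{order}
Let $L=pD-\lambda A$ be an integral divisor with $p$ a positive integer and
$\lambda>0$. Then $\fb(L)R\subset\fm^{\lceil\lambda\rceil}$.
\end{lemma}

This is the differentiation estimate behind \cite[Lemma 1.4]{N2}. We give a
direct proof. The next lemma is the only place where (\ref{contra}) is used.

\begin{lemma}\label{many}
For arbitrarily small $\beta>0$ there are a positive integer $p$, with
$M=p(D+\beta A)$ integral, and an ideal sheaf $\jj$ with the following
properties: $\jj R=R$, the sheaf $\jj(M-A)$ is globally generated, and the
restriction map
$$
H^0(X,\jj^i(iM))\to H^0(Y,iM)
$$
has rank at least $(\delta pi)^k/k!+o(i^k)$ as $i\to\infty$.
\end{lemma}

These sections will supply the unknowns of a linear system. The equations are
counted by a Hilbert polynomial.

\begin{lemma}\label{count}
Assume $c\ge1$, and let $\fz$ be an ideal sheaf with zero set $Y$. There is a
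polynomial
$$
\phi(a)=\frac{e(\fz)\deg Y}{c!\,k!}\,a^k+\mbox{\rm terms of lower degree}
$$
with the following property. Fix sufficiently large integers $a<a'$. If
$S\in|(a'-a)tA|$ contains no associated point of $Z(\fz^t)$, then
$$
h^0\big(S\cap Z(\fz^t),a'tA\big)=\big(\phi(a')-\phi(a)\big)t^d+o(t^d)
\quad\mbox{as }t\to\infty.
$$
\end{lemma}

The last lemma divides a section by the equation of $S$ on a subscheme and
lifts the quotient to $X$.

\begin{lemma}\label{lift}
Let $\fa,\fa',\fa''$ be ideal sheaves with $\fa'\cap\fa''\subset\fa$, and let
$L$ be a divisor with $H^1(X,\fa(L))=0$. Let $S$ be an effective divisor
containing no associated point of $Z(\fa)$ or of $Z(\fa'+\fa'')$, and let $N$
be a divisor with $L+S-N$ globally generated. If $\sigma\in H^0(X,N)$ lies in
both $\fa'$ and $\fa''+\oo_X(-S)$, then it lies in $\fa+\fb(L)$.
\end{lemma}

\medskip
\noindent{\bf Proof of Theorem \ref{main}}\quad
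The case $Y=X$ is the usual estimate at the boundary of the effective cone
(compare \cite[Lemma 2.3]{N2}). Take $M$ as in Lemma \ref{many}, with $\beta$
so small that $pA-M$ is ample, and put $q=\lfloor\beta pi\rfloor+1$. By
(\ref{inbase}), no non--zero section of $iM$ vanishes on $q$ general members
$H_1,\dots,H_q$ of $|A|$. Hence for $i\gg0$
$$
h^0(X,iM)\le\sum_{l=1}^q h^0(H_l,ipA)
=\frac{\beta A^d(pi)^d}{(d-1)!}+o(i^d).
$$
Lemma \ref{many} gives $\delta^d\le d\beta A^d$, which is false for small
$\beta$. From now on $c\ge1$.

\medskip
\noindent{\em Step 1: choice of constants.}
Call a divisor $L=pD-\lambda A$ as in Lemma \ref{order} {\em admissible} if $Y$
is a component of $Z(\fb(L))$. Admissible divisors exist by the hypothesis on
$Y$, and Lemma \ref{order} shows that
$$
\mu=\inf_{L\ {\rm admissible}}\frac{e(\fb(L))}{\lambda^c}\ \ge\ 1.
$$
We make four choices, in the order given.

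(i) Choose a positive integer $r$ with
\begin{equation}\label{r}
2^{c+1}\deg Y\,\big((r+1)^k-r^k\big)<\delta^k(r+1)^k.
\end{equation}

(ii) Choose an admissible $B=p_0D-\lambda A$ such that $\ii=\fb(B)$ and
$e=e(\ii)$ satisfy
\begin{equation}\label{B}
\sum_{j=1}^r\big(\mu(j\lambda)^c-e(j-1)^c\big)>\frac{er^c}{2}.
\end{equation}
This is possible because $\mu>0$: we can make $\mu\lambda^c/e$ as close to $1$
as we like, and the sum divided by $e$ then approaches $r^c$.

To separate $Y$ from the other components of $Z(\ii)$, take $h\ge1$ with
$\fm^h\subset\ii R$ and put $\fq=\ii+\ii_Y^h$, where $\ii_Y$ is the ideal sheaf
of $Y$. Then $\fq$ has zero set $Y$ and $\fq R=\ii R$. Take $b>0$ such that
$\ii(bA)$, $\ii_Y(bA)$ and $(\ii:\fq)(bA)$ are globally generated, and put
$b'=(r+h)b$. The last of these sheaves has a section $u\in H^0(X,bA)$ with
$$
u\fq\subset\ii,\qquad u|_Y\ne0.
$$

(iii) Let $\phi$ be the polynomial of Lemma \ref{count} for $\fz=\fq^{2r}$,
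which has $e(\fz)=(2r)^ce$. Choose an integer $n$ so large that the lemma
applies to $a=rn$ and $a'=(r+1)n$, that
\begin{equation}\label{n}
\phi((r+1)n)-\phi(rn)<\frac{er^c}{2\,c!}\cdot\frac{(\delta(r+1)n)^k}{k!},
\end{equation}
and that $n(A-D)-(b'+2rb)A+jB$ is ample for $0\le j\le r$. Inequality
(\ref{n}) holds for large $n$ because the comparison of the coefficients of
$n^k$ is exactly (\ref{r}).

(iv) Choose $\beta,p,M,\jj$ as in Lemma \ref{many}, with $\beta$ so small that
$rn\beta<\lambda$, that the divisors
$$
\Delta_j=n(A-D-\beta A)-(b'+2rb)A+jB,\qquad 0\le j\le r,
$$
are still ample, and that (\ref{B}) persists in the form
\begin{equation}\label{beta}
\sum_{j=1}^r\big(\mu(j\lambda-rn\beta)^c-e(j-1)^c\big)>\frac{er^c}{2}.
\end{equation}

All of this is now fixed. Let $m$ be a large integer and put
$$
i=nm,\qquad t=pm,\qquad\mbox{so that}\qquad iM=nt(D+\beta A).
$$
Error terms refer to $m\to\infty$. The divisors $t\Delta_j$ are integral, and
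they are globally generated for $m\gg0$.

\medskip
\noindent{\em Step 2: the $r$ layers.}
For $1\le j\le r$ put
$$
L_j=riM+jtB,\qquad
\fa_j=\overline{\jj^{ri}\ii^{jt}},\qquad
\fa_j'=\jj^{(r+1)i}\ii^{(j-1)t}.
$$
Serre vanishing, applied to $\jj^{rn}\ii^{jp}$ and $rnM+jpB$, gives
$H^1(X,\fa_j(L_j))=0$ for $m\gg0$. The inclusion (\ref{idea}) takes the form
\begin{equation}\label{key}
\fa_j'\cap\ii^{2rt}\subset\fa_j.
\end{equation}
To prove it, let $w$ be a valuation as in the Conventions, and put
$y=iw(\jj)$ and $z=tw(\ii)$. We need
$$
\max\{(r+1)y+(j-1)z,\ 2rz\}\ \ge\ ry+jz.
$$
The first entry is large enough if $y\ge z$, and the second if $y\le z$.

We have $L_j=t(rn+jp_0)D-t(j\lambda-rn\beta)A$ and
$\fb(L_j)\supset\jj^{ri}\ii^{jt}$. Since $\jj R=R$, it follows with Lemma
\ref{order} that $L_j$ is admissible. Let $\fc_j\subset R$ be the integral
closure of $\fb(L_j)R$. Then
\begin{equation}\label{c}
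\ii^{jt}R\ \subset\ (\fa_j+\fb(L_j))R\ \subset\ \fc_j .
\end{equation}
Lech's inequality and the definition of $\mu$ give
$$
c!\,\ell(R/\fc_j)\ \ge\ e(\fb(L_j))\ \ge\ \mu(j\lambda-rn\beta)^ct^c.
$$
Consider the $R$--modules
$$
Q_j=(\ii^{(j-1)t}R+\fc_j)/\fc_j.
$$
As $\ell(Q_j)\ge\ell(R/\fc_j)-\ell(R/\ii^{(j-1)t}R)$, inequality (\ref{beta})
shows that for $m\gg0$
\begin{equation}\label{length}
\sum_{j=1}^r\ell(Q_j)\ \ge\ \frac{er^c}{2\,c!}\,t^c.
\end{equation}

By (\ref{c}), $Q_j$ is annihilated by $\ii^tR$ and hence by $\fm^{ht}$. For
$0\le l<ht$ the sheaf $\ii^{(j-1)t}\ii_Y^l(b'tA)$ is globally generated. Choose
a set $G_{j,l}$ of its global sections whose classes form a basis of
$\fm^lQ_j/\fm^{l+1}Q_j$ over the field $R/\fm$. The disjoint union $G$ of all
the $G_{j,l}$ has $\sum_j\ell(Q_j)$ elements.

\medskip
\noindent{\em Step 3: the dimension count.}
By Lemma \ref{many} there is a subspace
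$U\subset H^0\big(X,\jj^{(r+1)i}((r+1)iM)\big)$ which restricts injectively to
$Y$ and has
\begin{equation}\label{U}
\dim U\ \ge\ \frac{(\delta(r+1)n)^k}{k!}\,t^k+o(t^k).
\end{equation}
Put $N=(r+1)iM+b'tA$ and $Z=Z(\fq^{2rt})$. Choose $S\in|ntA|$ containing none
of the finitely many associated points of the schemes $Z$, $Z(\fa_j)$ and
$Z(\fa_j'+\ii^{2rt})$, $1\le j\le r$.

The divisor $(r+1)ntA-N$ is the sum of $(r+1)t\Delta_0$ and a positive multiple
of $A$, so it is globally generated. Multiplication by a general section of it
is injective on $S\cap Z$. Lemma \ref{count} therefore gives
$$
h^0(S\cap Z,N)\ \le\ \big(\phi((r+1)n)-\phi(rn)\big)t^d+o(t^d).
$$
By (\ref{n}), (\ref{length}) and (\ref{U}), this is less than $|G|\dim U$ when
$m\gg0$. So there are $f_g\in U$, not all zero, such that
$$
\sigma=\sum_{g\in G}f_g\,g\ \in\ H^0(X,N)
$$
vanishes on the scheme $S\cap Z$.

Let $(j,l)$ be the lexicographically least pair such that $f_g\neq0$ for some
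$g\in G_{j,l}$. Every term of $\sigma$ then lies in $\fa_j'$. The terms with
first index greater than $j$ lie in $\ii^{jt}$, so they are zero in $Q_j$. The
terms with first index $j$ and second index greater than $l$ map into
$\fm^{l+1}Q_j$. Thus the class of $\sigma$ in $\fm^lQ_j/\fm^{l+1}Q_j$ has
coordinates $f_g|_Y$ in the basis $G_{j,l}$. These are not all zero, so
\begin{equation}\label{notin}
\sigma\notin\fc_j.
\end{equation}

\medskip
\noindent{\em Step 4: lifting.}
The section $u^{2rt}\sigma$ of $N+2rbtA$ lies in $\fa_j'$. It also lies in
$\ii^{2rt}+\oo_X(-S)$, because $\sigma$ lies in $\fq^{2rt}+\oo_X(-S)$ and
$u\fq\subset\ii$. Moreover
$$
L_j+S-(N+2rbtA)\ \sim\ t\Delta_j
$$
is globally generated. In view of (\ref{key}), Lemma \ref{lift} applies with
$\fa=\fa_j$, $\fa'=\fa_j'$ and $\fa''=\ii^{2rt}$. It shows that $u^{2rt}\sigma$
lies in $\fa_j+\fb(L_j)$. As $u$ is a unit in $R$, (\ref{c}) gives
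$\sigma\in\fc_j$. This contradicts (\ref{notin}) and proves the theorem.
\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{order}}\quad
Let $s\ne0$ be a section of any line bundle $L$, given on an open cover by
functions $s_i=g_{ij}s_j$. Regard $\xi\in H^0(X,T_X(A))$ as a derivation
$\oo_X\to\oo_X(A)$. Since $H^1(X,A)=0$, the cocycle $\xi(g_{ij})/g_{ij}$ equals
$a_i-a_j$ for local sections $a_i$ of $\oo_X(A)$. The expressions
$\xi(s_i)-a_is_i$ then glue to a section of $L+A$. If $s$ has order $\nu\ge1$
at a closed point $y$, this section has order $\nu-1$ at $y$ for a suitable
$\xi$, because $T_X(A)$ is globally generated and the characteristic is zero.

Now let $L=pD-\lambda A$, and let $\nu$ be the $\fm$--adic order of $s$, that
is, its order at a general point $y\in Y$. After $\nu$ steps we obtain a section
of $pD-(\lambda-\nu)A$ which does not vanish at $y$. By (\ref{inbase}),
$\nu\ge\lambda$.
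\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{many}}\quad
By (\ref{contra}) there are an arbitrarily small $\beta'>0$ and a point $x\in Y$
with $\epsilon_m(x,D+\beta'A)>\delta$. For $p$ large and divisible, $x$ is not a
base point of $L=p(D+\beta'A)$, and the moving part $M_p$ of $|L|$ has
$\epsilon(x,M_p)>\delta p$. A nef divisor $P$ satisfies
$P^k\cdot V\ge\epsilon(x,P)^k\,{\rm mult}_xV$ for every $k$--dimensional
subvariety $V$ through $x$ \cite[Proposition 5.1.9]{La}. So the strict transform
$Y_p\subset X_p$ of $Y$ satisfies
\begin{equation}\label{degree}
M_p^k\cdot Y_p\ \ge\ (\delta p)^k.
\end{equation}

Put $\jj=\fb(L)$, $M=L+A$ and $\beta=\beta'+1/p$. The first two properties are
clear. Let $\pi:X'\to X$ be the blow--up of $\jj$, with exceptional divisor $F$,
and let $Y'$ be the strict transform of $Y$. The free divisor $\pi^*L-F$ pulls
back to $M_p$ on $X_p$. Hence the ample divisor $H=\pi^*M-F$ has
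$H^k\cdot Y'\ge(\delta p)^k$. For $i\gg0$ the space
$H^0(X,\jj^i(iM))=H^0(X',iH)$ maps onto $H^0(Y',iH)$, and the kernel consists of
the sections vanishing on $Y$. The rank in question is therefore
$h^0(Y',iH)=(H^k\cdot Y')i^k/k!+o(i^k)$.
\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{count}}\quad
Let $\pi:X'\to X$ be the blow--up of $\fz$, with exceptional divisor $F$, and
define
$$
d!\,\phi(a)=(aA)^d-(a\pi^*A-F)^d.
$$
Since $F$ maps to $Y$, we have $(\pi^*A)^l\cdot F^{d-l}=0$ for $k<l<d$. The
intersection--theoretic formula for multiplicity,
$(-1)^{c-1}\pi_*(F^c)=e(\fz)[Y]$ \cite[\S4.3]{Fu}, shows that the coefficient
of $a^k$ in $d!\,\phi$ is $\binom dk e(\fz)\deg Y$, as required.

Write $Z_t=Z(\fz^t)$, and let $a$ be so large that $\fz((a-1)A)$ is globally
generated. For $t\gg0$, neither $\oo_X(atA)$ nor $\fz^t(atA)$ has higher
cohomology. Hence $H^1(Z_t,atA)=0$ and
$$
h^0(Z_t,atA)=h^0(X,atA)-h^0\big(X',t(a\pi^*A-F)\big)=\phi(a)t^d+o(t^d).
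$$
The same holds for $a'$. The lemma now follows from the exact sequence
$$
0\to\oo_{Z_t}(atA)\to\oo_{Z_t}(a'tA)\to\oo_{S\cap Z_t}(a'tA)\to0.
$$
\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{lift}}\quad
It is enough to treat the products of $\sigma$ with the global sections of
$L+S-N$, so we may assume that $N=L+S$. Let $s$ be the section defining $S$.
Locally $\sigma=f+s\tau$ with $f\in\fa''$. Then $s\tau\in\fa'+\fa''$. Since $s$
is not a zero divisor modulo this ideal, $\tau=\tau'+\tau''$ with
$\tau'\in\fa'$ and $\tau''\in\fa''$. Consequently
$$
\sigma-s\tau'=f+s\tau''\ \in\ \fa'\cap\fa''\ \subset\ \fa.
$$
So the restriction of $\sigma$ to $Z(\fa)$ is locally divisible by $s$. As $s$
is not a zero divisor on $Z(\fa)$, the local quotients glue to a section of $L$
on $Z(\fa)$. This section lifts to some $\rho\in H^0(X,L)$, because
$H^1(X,\fa(L))=0$. Now $\sigma-s\rho$ lies in $\fa$, and $s\rho$ lies in
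$\fb(L)$.
\qed

\section{A theorem on restricted volumes}

The argument of \S1 used (\ref{contra}) only through the inequality
(\ref{degree}). It therefore also recovers, for the divisors $D$ considered
here, the limit theorem for restricted volumes proved in \cite[\S5]{ELMNP}.
Recall that $\vol_{X|Y}(L)$ is the upper limit of $k!/p^k$ times the rank of the
map $H^0(X,pL)\to H^0(Y,pL)$.

\begin{corollary}
In the situation of Theorem \ref{main}, with ground field ${\bf C}$ and
$\dim Y>0$,
$$
\lim_{\beta\to0^+}\vol_{X|Y}(D+\beta A)=0.
$$
\end{corollary}

\noindent{\bf Proof}\quad
Let $\beta>0$. The augmented base locus of $D+\beta A$ lies in
$\base(D+\beta'A)$ for $0<\beta'<\beta$, so it does not contain $Y$. Under this
condition, \cite[Theorem B]{ELMNP} states that $\vol_{X|Y}(D+\beta A)$ is the
limit of $(M_p^k\cdot Y_p)/p^k$ over large and divisible $p$, where $M_p$ is the
moving part of $|p(D+\beta A)|$. If these volumes exceeded some $\delta^k>0$ for
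arbitrarily small $\beta$, then (\ref{degree}) would hold, and \S1 would again
give a contradiction.
\qed

\medskip

Theorem B of \cite{ELMNP} serves only to translate between the two invariants
in this corollary. The proof of Theorem \ref{main} does not depend on it.

\end{document}
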